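\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{natbib}
\usepackage{fullpage}

\newtheorem{mydef}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\eps}{\epsilon}
\newcommand{\Lap}{\mathrm{Lap}}
\renewcommand{\Pr}{\mathrm{Pr}}

\title{Exact Privacy Thresholds for Bounded-Loss Prediction Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much privacy a cost-function market maker can offer
while keeping its loss bounded and charging no fees. Cummings, Pennock,
and Vaughan showed that if the market's noise is independent of the
current trade, then bounded loss rules out $(\eps(t),\delta)$-differential
privacy with $e^{\eps(t)}=O(t)$. They left the true rate open and
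suggested that the independence assumption is unnecessary. We settle both
questions for a class of cost functions that includes the logarithmic and
quadratic market scoring rules. With trade-independent noise, bounded loss
is possible if and only if $\sum_t e^{-2\eps(t)/3}$ converges, so the
threshold lies at $e^{\eps(t)}=t^{3/2}$. With arbitrary noise their
impossibility result fails: pure privacy is compatible with bounded loss
if and only if $\eps(t)\ge c\log t$ eventually, for some $c>0$, however
small. Both statements follow from matching upper and lower bounds on the
optimal loss. In particular, for constant $\eps$ and $T$ adaptively chosen
trades, the optimal loss with arbitrary noise is
$\Theta(\min\{1/\delta,\,1+\log(1+\eps T)/\eps\})$.
\end{abstract}

\section{Introduction}

A prediction market turns trades into public prices. This is what makes it
useful, but it also lets an observer work out who bet on what. A
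participant holding unwelcome news may therefore prefer to stay out.
Differential privacy~\citep{DMNS06} offers a remedy: perturb the prices
until no single trade can be recovered from them. The difficulty is that
traders can bet against the perturbations, and the market maker pays their
winnings.

\citet{CPV16} made this difficulty precise for cost-function market
makers~\citep{H03,ACV13}. They allowed the privacy parameter $\eps(t)$ to
grow with the number of rounds $t$, and proved that a market maker with
bounded loss cannot achieve $e^{\eps(t)}=O(t)$, provided that its noise is
drawn independently of the current trade. They asked whether
$\eps(t)=m\log t$ is achievable for some $m>1$, and they expected their
theorem to remain true without the assumption on the noise.

We begin by finding the exact threshold under their assumption. Bounded
loss is achievable if and only if $\sum_t e^{-2\eps(t)/3}<\infty$
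(Theorem~\ref{thm:ind}). Thus $\eps(t)=m\log(t+1)$ is achievable exactly
when $m>3/2$, and the impossibility result extends from
$e^{\eps(t)}=O(t)$ to $e^{\eps(t)}=O((t\log t)^{3/2})$.

We then drop the assumption and find that the answer changes. Our main
result, Theorem~\ref{thm:main}, gives the optimal loss up to a constant
factor for every privacy schedule $\eps(t)$, every $\delta$, and every
finite or infinite horizon. For a market that runs indefinitely, the
conditions for bounded loss are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cc}
 & $\delta=0$ & $0<\delta<1$\\ \hline
trade-independent noise & $\sum_t e^{-2\eps(t)/3}<\infty$
 & $\sum_t e^{-2\eps(t)/3}<\infty$\\
arbitrary noise & $\liminf_t \eps(t)/\log t>0$ & always
\end{tabular}
\end{center}
The last entry is expensive: whenever $\eps(t)=o(\log t)$, the optimal
loss is $\Theta(1/\delta)$. Our lower bounds hold for every standard cost
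function. The matching constructions need regularity conditions that the
logarithmic and quadratic rules satisfy. When $\delta>0$, privacy is
understood to hold for traders who react to prices
(Section~\ref{sec:tools}).

Apart from \citet{CPV16}, the closest work is that of \citet{FW18}. They
add a transaction fee to the private market of \citet{WFA15}, obtaining
loss $O(\log^2T)$ for a known horizon and bounded loss by letting
liquidity grow. Every arrival pays the fee, which places their market
outside the model studied here, but we borrow their idea that traders'
payments should finance the noise. \citet{GR23} follow each trade in a
constant-function market with a noise trade and also charge a fee, and
\citet{N26} computes the cost of privacy noise in classical microstructure
models.

Several of our tools come from elsewhere. The exponent $2/3$ is that of
the staircase mechanism of \citet{GV12}. Our general lower bound adapts
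the nested-interval argument of \citet{CLNSS24} for private threshold
monitoring. They also observe that sampling solves that problem with error
$O(1/\delta)$, and we use the same device. Our main construction groups
trades by private partitioning~\citep{DNRR15}. Its new ingredient is a way
to pay for the noise without a fee, even when trades are arbitrarily
small.

\section{Tools from Differential Privacy}
\label{sec:tools}

Consider an algorithm that publishes $q'_1\in\R$, receives
$x_1\in[-1,1]$, publishes $q'_2$, and so on. A \emph{strategy} $\s$ is a
sequence of Borel functions choosing the inputs
$x_t=s_t(q'_1,\dots,q'_t)$. We write $\Pr_\s$ for the resulting law of the
outputs. Two strategies are \emph{neighbors} if their functions differ in
at most one round. A strategy is \emph{finite-valued} if each $s_t$ has
finite range, and is a \emph{fixed stream} if each $s_t$ is constant.

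Throughout, $\eps:\mathbb{N}\to[0,\infty)$ is non-decreasing,
$\delta\in[0,1)$, and $T\in\mathbb{N}\cup\{\infty\}$ is the horizon. A
round $t\le T$ is always finite. Logarithms are natural and $1/0=\infty$.

\begin{mydef}[Privacy for adaptively chosen streams]\label{def:dp}
An algorithm is \emph{$(\eps(t),\delta)$-differentially private} if for
all neighbors $\s,\s'$, all $t\le T$, and all events $E$ determined by
$q'_1,\dots,q'_{t+1}$,
\begin{equation}\label{eq:dp}
\Pr_\s(E)\le e^{\eps(t)}\,\Pr_{\s'}(E)+\delta .
\end{equation}
\end{mydef}

This is the adaptive notion of \citet{JRSS23}, with the changed round
fixed in advance. \citet{CPV16} state their definition for fixed streams,
but their proof applies it to a trader who reacts to prices, so we make
the adaptivity explicit. For $\delta>0$ the distinction matters, since an
algorithm that is private on fixed streams can reveal everything on
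adaptive ones~\citep{DMRST22}. For $\delta=0$ all our results hold under
either definition. Our constructions satisfy the stronger one, our lower
bounds use only finite-valued strategies, and we have the following
version of an observation of \citet{DMRST22}.

\begin{lemma}\label{lem:fixed}
If \eqref{eq:dp} holds with $\delta=0$ for all neighboring fixed streams,
then it holds for all neighboring finite-valued strategies.
\end{lemma}

Applying \eqref{eq:dp} one round at a time gives \emph{group privacy}: if
$\s$ and $\s'$ differ in at most $g$ rounds, then
\begin{equation}\label{eq:group}
\Pr_\s(E)\le e^{g\eps(t)}\,\Pr_{\s'}(E)+g e^{(g-1)\eps(t)}\delta .
\end{equation}

The Laplace distribution $\Lap(\beta)$ has density proportional to
$e^{-|y|/\beta}$. If $\zeta\sim\Lap(\beta)$, then
$\Pr(|\zeta|>h)=e^{-h/\beta}$, $\E\zeta^2=2\beta^2$, and
$\mathrm{Var}(\zeta^2)=20\beta^4$. We use the sparse vector technique
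\citep[see][]{DR14} in the following form.

\begin{lemma}\label{lem:svt}
Let $\theta,\nu_1,\dots,\nu_r$ be independent $\Lap(\beta)$ variables, and
let $n_u\le n'_u\le n_u+1$ for all $u$. Consider the event that the test
$n_u+\nu_u\ge\theta$ fails for every $u<r$ and has a specified result for
$u=r$. Replacing every $n_u$ by $n'_u$ changes its probability by a factor
in $[e^{-2/\beta},e^{2/\beta}]$.
\end{lemma}

The proofs of all lemmas are in the appendix.

\section{Cost-Function Market Makers}
\label{sec:model}

We use the model of \citet{CPV16}. A single security pays
$\omega\in\{0,1\}$ per share. A \emph{standard cost function} is a
differentiable convex function $C$ with $0\le C'\le1$ such that
$C(q)-\omega q$ is bounded below for both outcomes. The price $C'$ is then
continuous and takes every value in $(0,1)$. We write
\[
C_\omega(q)=C(q)-\omega q-\inf_u\,(C(u)-\omega u),\qquad
D_C(u,q)=C(u)-C(q)-C'(q)(u-q).
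\]
The function $C_\omega$ is nonnegative and $1$-Lipschitz. Without noise,
the worst-case loss is $B_0=\max_\omega C_\omega(0)$.

In round $t$, a \emph{noisy cost-function market maker} posts the state
$q'_t=q_t+\eta_t$, where $q_t=\sum_{u<t}x_u$ and the distribution of the
noise $\eta_t$ may depend on the whole history. A trader then buys
$x_t\in[-k,k]$ shares and pays $C(q'_t+x_t)-C(q'_t)$. Replacing $C(q)$ by
$C(kq)/k$, we assume $k=1$. The market maker's loss on this trade is
\[
\ell_t=\omega x_t-C(q'_t+x_t)+C(q'_t)=C_\omega(q'_t)-C_\omega(q'_t+x_t),
\]
so $|\ell_t|\le|x_t|$. Let $L_t=\ell_1+\dots+\ell_t$.

\begin{mydef}[Worst-case loss]
The \emph{worst-case loss} $B$ of a noisy market maker is the supremum of
$\E_\s[L_t]$ over all strategies $\s$, outcomes $\omega$, and rounds
$t\le T$. The market maker has \emph{bounded loss} if $B<\infty$ for
$T=\infty$.
\end{mydef}

Randomized strategies are mixtures of deterministic ones, so allowing them
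does not change $B$.

Fix $\bar q$ with $C'(\bar q)=1/2$. Call round $t$ \emph{high} if
$q'_t\ge\bar q$ and \emph{low} otherwise, and let
\[
\chi=\min\{C(\bar q)-C(\bar q-1),\ 1-C(\bar q+1)+C(\bar q)\}>0 .
\]
By convexity, selling one share in a high round costs the market maker at
least $\chi$ if $\omega=0$. Buying one in a low round costs it at least
$\chi$ if $\omega=1$. Considering the first round alone shows that
$B\ge\chi/2$ for every market maker.

\section{Privacy with Trade-Independent Noise}
\label{sec:ind}

The noise is \emph{trade-independent} if the distribution of $\eta_{t+1}$
depends only on $t$, $x_1,\dots,x_{t-1}$, and $\eta_1,\dots,\eta_t$. This
is the assumption of \citet{CPV16}.

\begin{theorem}\label{thm:ind}
Let $C$ be a standard cost function and let
$V=\sum_{t\le T}e^{-2\eps(t)/3}$.
\begin{itemize}
\item[(a)] Every $(\eps(t),\delta)$-differentially private market maker
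with trade-independent noise has $B\ge c\,(1+(1-\delta)V)$, where $c>0$
depends only on $C$.
\item[(b)] If $C'$ is Lipschitz and $\eps(1)>0$, then some such market
maker has $B\le K(1+(1-\delta)V)$, where $K$ depends only on $C$ and
$\min\{\eps(1),1\}$.
\end{itemize}
Under the conditions of (b), bounded loss is therefore achievable if and
only if $\sum_{t=1}^\infty e^{-2\eps(t)/3}<\infty$.
\end{theorem}

For the lower bound we use a rounded version of the target strategy of
\citet{CPV16}, which keeps pushing the state toward a point $q^*$. Their
analysis counts the rounds in which the state lands a constant distance
from $q^*$. We also collect the profit from small deviations, which is
quadratic in their size if the target is well chosen.

\begin{lemma}\label{lem:target}
For every standard $C$ there are $q^*\in\R$ and $c_0>0$ such that
$D_C(q^*+u,q^*)\ge c_0u^2$ whenever $|u|\le1/2$.
\end{lemma}

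If the state usually lands within $r$ of the target, privacy forces mass
about $e^{-\eps}$ onto each of about $1/r$ other intervals. The mean
squared deviation is then of order at least $r^2+e^{-\eps}/r$, which is
smallest at $r\approx e^{-\eps/3}$. The next lemma makes this precise. It
is a variant of the bounds of \citet{GV12} that allows truncation and
$\delta>0$.

\begin{lemma}\label{lem:spread}
(a) Let $\eps\ge0$, and let $Z$ be a random variable with
$\Pr(Z\in A)\le e^\eps\Pr(Z+a\in A)+\delta$ for all intervals $A$ and all
$|a|\le1/2$. Then $\E\min\{Z^2,1/4\}\ge(1-\delta)e^{-2\eps/3}/128$.

(b) For $\eps\ge\eps_0>0$ there is a symmetric density $f_\eps$ with
$f_\eps(y)\le e^\eps f_\eps(y')$ whenever $|y-y'|\le2$. Its variance is at
most $K_0e^{-2\eps/3}$, where $K_0$ depends only on $\eps_0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
(a) Take $q^*$ from Lemma~\ref{lem:target}, and put
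$D(u)=D_C(q^*+u,q^*)$ and $u_t=q'_t-q^*$. Let $v_t$ be $u_t$ clipped to
$[-1/2,1/2]$. The strategy $\s^*$ trades $-v_t$, rounded toward zero to a
multiple of $2^{-t}$. It is finite-valued.

If $\omega=1$ with probability $C'(q^*)$, the average of $\ell_t$ over
$\omega$ is $D(u_t)-D(u_t+x_t)$. Since $D$ is convex and $1$-Lipschitz
with $D(0)=0$, this is at least
\[
D(u_t)-D(u_t-v_t)-2^{-t}\ \ge\ D(v_t)-2^{-t}\ \ge\ c_0v_t^2-2^{-t}.
\]
Summing over rounds gives
\begin{equation}\label{eq:target}
c_0\sum_{t\le T}\E_{\s^*}\min\{u_t^2,1/4\}\le B+1 .
\end{equation}

Fix $t$ and $|a|\le1/2$, and consider the neighbor of $\s^*$ that buys $a$
additional shares in round $t$. The history before that trade has the same
law under both strategies. By trade-independence, so does $\eta_{t+1}$
given that history. The change therefore shifts the law of $u_{t+1}$ by
exactly $a$. Privacy and Lemma~\ref{lem:spread}(a) give
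\[
\E_{\s^*}\min\{u_{t+1}^2,1/4\}\ge(1-\delta)e^{-2\eps(t)/3}/128 .
\]
Using this in \eqref{eq:target} for every $t<T$, we obtain
$(1-\delta)V\le1+128(B+1)/c_0$. The claim follows because $B\ge\chi/2$.

(b) Let $q'_1=0$ and $q'_{t+1}=q'_t+x_t+\xi_t$. The $\xi_t$ are
independent, and $\xi_t$ is zero with probability $\delta$ and is
otherwise drawn from $f_{\eps(t)}$. This noise is trade-independent.

Suppose two strategies differ in round $t_0$. They induce the same law on
$q'_1,\dots,q'_{t_0}$. Given these states, their trades differ by at most
$2$, so the two laws of $q'_{t_0+1}$ satisfy the privacy inequality with
parameters $(\eps(t_0),\delta)$. Later states are generated from earlier
ones by the same rule under both strategies. This proves privacy.

If $C'$ is $b$-Lipschitz, then since $\xi_t$ has mean zero,
\[
\E\,C_\omega(q'_{t+1})\le\E\,C_\omega(q'_t+x_t)+\tfrac b2\E\xi_t^2
=\E\,C_\omega(q'_t)-\E\ell_t+\tfrac b2\E\xi_t^2 .
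\]
Summing and using $C_\omega\ge0$ gives
$B\le B_0+\frac b2K_0(1-\delta)V$.
\end{proof}

\section{Privacy with Arbitrary Noise}
\label{sec:general}

Trade-independence forces every trade to shift the next state by its full
size. Without it, the market maker may respond to a trade late, or only in
part. To take full advantage of this we need the cost function to curve at
every price.

\begin{mydef}[Curved cost function]\label{def:curved}
A standard cost function $C$ is \emph{curved} if there are
$\sigma\in(0,1]$ and a twice differentiable standard cost function $G$,
with $G''>0$ and $\log G''$ $1$-Lipschitz, such that
\[
D_C(q+x,q)\ge\sigma\,G''(z)\,x^2
\qquad\text{whenever } C'(q)=G'(z)\text{ and }|x|\le1 .
\]
\end{mydef}

\begin{lemma}\label{lem:curved}
Every standard $C$ with $C''>0$ and $\log C''$ Lipschitz is curved. This
includes the logarithmic market scoring rule (LMSR),
$C(q)=b\log(1+e^{(q+a)/b})$. The quadratic rule, for which $C'(q)$ is
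$1/2+q/b$ clipped to $[0,1]$, is also curved.
\end{lemma}

The privacy schedule enters our bounds through a single number,
\[
\Lambda=\min\bigl\{h\ge1:\ t\le h\,e^{h\eps(t)}\text{ for all }t\le T\bigr\},
\]
with $\Lambda=\infty$ if no such $h$ exists. Our main result says that the
optimal loss is of order $\min\{1/\delta,\Lambda\}$.

\begin{theorem}\label{thm:main}
Let $C$ be a standard cost function. There are constants $c,K>0$,
depending only on $C$, for which the following hold.
\begin{itemize}
\item[(a)] Every $(\eps(t),\delta)$-differentially private noisy market
maker has $B\ge c\min\{1/\delta,\Lambda\}$.
\item[(b)] If $\delta>0$, some $(0,\delta)$-differentially private noisy
market maker has $B\le B_0/\delta$.
\item[(c)] If $C$ is curved and $\Lambda<\infty$, some
$(\eps(t),0)$-differentially private noisy market maker has
$B\le K\Lambda$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:main}
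Let $C$ be curved.
\begin{itemize}
\item[(i)] Bounded loss and $(\eps(t),0)$-differential privacy are
compatible if and only if $\liminf_t\eps(t)/\log t>0$. If this condition
fails, $T=\infty$, and $\delta>0$, the optimal worst-case loss is
$\Theta(1/\delta)$.
\item[(ii)] For constant $\eps>0$, the optimal worst-case loss is
$\Theta(\min\{1/\delta,\,1+\log(1+\eps T)/\eps\})$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $T=\infty$. If $\Lambda$ is finite, then
$\eps(t)\ge\log(t/\Lambda)/\Lambda$. Conversely, if $\eps(t)\ge m\log t$
for all $t\ge t_0$, with $m>0$, then $\Lambda\le\max\{t_0,1/m\}$. This
gives (i). For (ii) with $T$ finite, $\Lambda=\max\{1,y/\eps\}$ where
$ye^y=\eps T$, and $\frac12\log(1+\eps T)\le y\le\log(1+\eps T)$.
\end{proof}

In particular, the LMSR admits bounded loss and pure privacy with
$e^{\eps(t)}=t^m$ for every $m>0$. The theorem of \citet{CPV16} is
therefore false without trade-independence.

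\subsection{Limitations on every market maker}

Our trader sells a share in each high round until a quota is used up. A
market maker with small loss must rarely let that happen. The trader then
adds purchases, timed by the nested-interval method of \citet{CLNSS24} so
that the quota is still unlikely to run out. Most of these purchases must
then occur in low rounds, and they are profitable when $\omega=1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Assume $B<\infty$. Let $m=\lceil16B/\chi\rceil$, and let $N$ be the least
integer greater than $m+2(B+m)/\chi$. Since $B\ge\chi/2$, we have
$N=O(B)$. It suffices to show that $\delta\le1/(32N)$ implies
$\Lambda\le4N$.

Suppose instead that $\delta\le1/(32N)$ and that $t>4Ne^{4N\eps}$ for some
$t\le T$, where $\eps=\eps(t)$. Set
\[
g=\min\{N,\lceil1/\eps\rceil\},\qquad n=\lceil N/g\rceil,\qquad
M=\lceil2e^{g\eps}\rceil .
\]
Then $(g-1)\eps\le1$, $N\le ng\le2N$, and $n\le1+N\eps$. Hence
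\[
g(M+1)^n\le N4^ne^{ng\eps}\le4Ne^{4N\eps}<t .
\]

Let $\tau$ be the $m$th high round, or $\infty$ if there is none. For a
set $P$ of rounds, consider the strategy that buys one share in each round
of $P$, sells one share in every other high round up to and including
$\tau$, and otherwise trades zero. Write $\Pr_P$ for its law. Taking
$\omega=0$ shows that $\chi m\,\Pr_\emptyset(\tau\le t)\le B$, so
$\Pr_\emptyset(\tau\le t)\le1/16$.

We construct intervals of rounds $I_0\supset\dots\supset I_n$ with
$|I_r|=g(M+1)^{n-r}$, and sets $P_r$ with $|P_r|=rg$. Write
$h_r=\Pr_{P_r}(\tau\in I_r)$. Let $I_0$ start at round $1$ and let
$P_0=\emptyset$, so that $h_0\le1/16$. Given $I_{r-1}$, split it into
$M+1$ equal intervals. Among the last $M$, choose $I_r$ with
$\Pr_{P_{r-1}}(\tau\in I_r)\le h_{r-1}/M$. Form $P_r$ by adding the first
$g$ rounds of $I_r$ to $P_{r-1}$. These rounds are new because we skipped
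the first interval. By \eqref{eq:group},
\[
h_r\le e^{g\eps}h_{r-1}/M+eg\delta\le h_{r-1}/2+3g\delta ,
\]
and so $\sum_{r=0}^nh_r\le2h_0+6ng\delta\le1/8+12N\delta\le1/2$.

For $r<n$, the strategies for $P_n$ and $P_r$ agree before round
$\min I_{r+1}$. Therefore
\[
\Pr_{P_n}(\min I_r\le\tau<\min I_{r+1})
=\Pr_{P_r}(\min I_r\le\tau<\min I_{r+1})\le h_r .
\]
With $u=\max I_n$, it follows that
$\Pr_{P_n}(\tau\le u)\le\sum_rh_r\le1/2$.

Now take $\omega=1$ and run the strategy for $P_n$ through round $u$.
There are at most $m$ sales, each with loss at least $-1$, and every
purchase has nonnegative loss. If $\tau>u$, at least $N-m$ purchases fall
in low rounds. Thus $B\ge\chi(N-m)/2-m>B$, a contradiction.
\end{proof}

\subsection{The sampling market maker}

When $\delta>0$, the market maker can execute every trade but let only a
random sample of them move the state.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
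Let $q'_1=0$ and $q'_{t+1}=q'_t+b_tx_t$, where the $b_t$ are independent
bits with mean $\delta$. Run two neighboring strategies with the same
bits. The outputs coincide unless the bit of the changed round is $1$,
which proves $(0,\delta)$-privacy. Moreover,
$\E[C_\omega(q'_t)-C_\omega(q'_{t+1})]=\delta\,\E\ell_t$, and summing
gives $\delta\,\E L_t\le B_0$.
\end{proof}

\subsection{The batching market maker}

Pure privacy takes more work. Fix $G$ and $\sigma$ from
Definition~\ref{def:curved}. The market maker keeps an internal state $z$
and posts $\phi(z)$, the least $q$ with $C'(q)=G'(z)$. Every trade is
executed at once at the posted state. Its effect on $z$ is scaled down by
a small factor $\lambda$ and is postponed until a batch of pending trades
is \emph{flushed} with noise.

The scaling leaves the market maker a surplus of order $x^2$ on a trade of
size $x$. This surplus covers the cost of postponing the trade as long as
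$z$ moves by only a small multiple of $|x|$ in the meantime. We therefore
sort trades into classes by size. A class is flushed when it is
\emph{full}, meaning that it holds many trades, or \emph{stale}, meaning
that $z$ has moved too far.

A full class pays for its noise out of its own surplus. A stale class
cannot, since it may be empty, and much smaller trades can move $z$ back
and forth while leaving almost no surplus. To pay for these flushes, each
class $j$ has an \emph{anchor} $a_j$, which can be viewed as the state of
a small side market run by the market maker. When $z$ drifts away from
$a_j$, the market maker arbitrages the two markets against each other and
keeps the profit. (The anchors resemble the play operators used to model
hysteresis; see \citealp{BS96}.) The side market of class $j$ has
liquidity proportional to $1/(j+2)^2$. These weights are summable, so the
total subsidy is finite, and they are just large enough to pay for the
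noise.

For the formal description, fix an integer $H\ge1$ and set
\[
\gamma=\frac{\sigma}{120},\qquad\lambda=\frac{\gamma}{13H},\qquad
w_j=2^{-j},\qquad\mu_j=\frac1{(j+2)^2}\qquad(j\ge0).
\]
A trade has \emph{class} $j$ if $w_j/2<|x|\le w_j$. For $i\ge1$,
\emph{epoch} $i$ consists of the rounds $2^iH<t\le2^{i+1}H$, divided into
$2^i$ \emph{periods} of $H$ rounds. It uses the classes $0\le j<2i$.
Trades in the first $2H$ rounds, and trades in epoch $i$ with
$|x|\le4^{-i}$, are \emph{ignored}: they are executed but have no effect
on $z$. All other trades are \emph{retained}. The market maker is given in
Algorithm~\ref{alg:batch}.

\begin{algorithm}[h!]
\caption{Batching market maker (parameters: $C$, $G$, $\sigma$, $H$)}
\label{alg:batch}
\begin{algorithmic}
\STATE Set $z=0$ and $a_j=0$ for all $j$; post $\phi(0)$ for the first
$2H$ rounds
\FOR{each epoch $i=1,2,\dots$ and each period of that epoch}
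\STATE With $\beta=H/(3i)$, draw independent $\Lap(\beta)$ variables
$\zeta$ and $\nu_j,\theta'_j$ for $0\le j<2i$
\STATE Set $\theta_j=\theta'_j$ if the epoch has just begun or class $j$
was flushed in the previous period
\STATE Post $\phi(z)$ for $H$ rounds, marking each retained trade as
pending
\STATE Call class $j$ \emph{full} if $N_j+\nu_j\ge3H+\theta_j$, where
$N_j$ counts its pending trades
\STATE Call class $j$ \emph{stale} if $|z-a_j|>3\gamma w_j$
\STATE Let $J$ be the least full or stale class $j<2i$; in the last period
of the epoch, let $J=0$
\IF{$J$ is defined}
\STATE Flush all classes $j\ge J$: remove their pending trades and let $S$
be the sum of these trades
\STATE Let $Y=S+w_J\zeta$, and let $\bar Y$ be $Y$ clipped to
$[-13Hw_J,13Hw_J]$
\STATE Let $d=\gamma w_J\,\mathrm{sign}(z-a_J)$ if class $J$ is stale, and
$d=0$ otherwise
\STATE Update $a_J\leftarrow a_J+d$ and
$z\leftarrow z+\lambda\bar Y-\mu_Jd$
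\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

This is a noisy cost-function market maker with $\eta_t=\phi(z)-q_t$.
Because of the clipping, every flush satisfies
\begin{equation}\label{eq:step}
|\lambda\bar Y-\mu_Jd|\le2\gamma w_J .
\end{equation}

Fix an outcome $\omega$. Let $F=G_\omega$, defined as in
Section~\ref{sec:model}, and let $\kappa=G''=F''$. We have $\kappa\le1/2$,
since $1=\int\kappa\ge\kappa(z)\int e^{-|u|}\,du$. We account for the loss
with the potential
\[
\Phi=\frac1\lambda\Bigl(F(z)+\sum_{j\ge0}\mu_jF(a_j)\Bigr)\ge0 .
\]

Call epoch $i$ \emph{good} if all $(4i+1)2^i$ Laplace variables drawn in
it have absolute value at most $H$. In a good epoch, a full class has
$N_j\ge H$ and any other class has $N_j<5H$. Full classes are always
flushed and a period adds at most $H$ trades, so
\begin{equation}\label{eq:count}
N_j\le6H\quad\text{throughout a good epoch.}
\end{equation}
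The key lemma says that flushes pay for themselves, up to a term with mean
zero.

\begin{lemma}\label{lem:flush}
Consider a flush in epoch $i$, with $z$ the state just before it, and
define
\[
X=F'(z)\,w_J\zeta+4\lambda\kappa(z)\,w_J^2(\zeta^2-2\beta^2).
\]
If the epoch is good, the loss on the flushed trades plus the change in
$\Phi$ is at most $X$, except that in the last period of the epoch it is
at most $X+H/i^2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Run Algorithm~\ref{alg:batch} with $H=\lceil26\Lambda\rceil$.

\emph{Privacy.} Let the \emph{record} list, for each completed period,
which classes were full and the value of $Y$ if there was a flush. The
record determines $z$, the anchors, the classes flushed, and the posted
states. Given a strategy, it therefore also determines the trades, the
counts $N_j$, and the sums $S$.

A \emph{run} of class $j$ is a maximal sequence of periods that use the
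same draw of $\theta_j$. In a run, every fullness test except possibly the
last one fails. Consider the density of a record through a fixed round,
with respect to counting measure on the test results and Lebesgue measure
on the values $Y$. It is a product with one factor for each run, the
probability of its test results, and one factor for each flush, the
$\Lap(w_J\beta)$ density at $Y-S$.

Fix the record, and change the strategy so that it trades zero in round
$t_0$. No other trade changes. If the original trade was ignored, the
density is unchanged. Otherwise, suppose it has class $j$ and lies in
epoch $i$. It contributes $1$ to some of the counts in a single run, so
that factor changes by at most $e^{2/\beta}$ by Lemma~\ref{lem:svt}. It
also belongs to at most one flush, where it changes $S$ by at most
$w_j\le w_J$, so that factor changes by at most $e^{1/\beta}$.

Two strategies that differ in round $t_0$ can both be compared with the
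one that trades zero there. The logarithm of their density ratio is
therefore zero if $t_0\le2H$, and otherwise is at most
\[
\frac6\beta=\frac{18i}{H}\le\frac{26\log(t_0/H)}{H}
\le\frac{\log(t_0/\Lambda)}{\Lambda}\le\eps(t_0).
\]
Since $\eps$ is non-decreasing and $q'_1,\dots,q'_{t_0}$ are unaffected,
\eqref{eq:dp} holds with $\delta=0$.

\emph{Loss.} Fix a strategy and stop the market after round $t$. Ignored
trades cost at most $2H+\sum_i2^iH4^{-i}=3H$. Let $W_i$ be the loss on the
retained trades of epoch $i$ plus the change in $\Phi$ during that epoch.
The potential is nonnegative and starts at no more than $2F(0)/\lambda$,
so
\begin{equation}\label{eq:total}
L_t\le3H+26HF(0)/\gamma+\sum_iW_i .
\end{equation}

Let $X_i$ be the sum of the terms $X$ over the periods of epoch $i$, with
$X=0$ when there is no flush. In each period $\zeta$ is independent of
$z$, of $J$, and of whether a flush occurs. Each term thus has mean zero
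and $L^2$ norm at most $\sqrt2\beta+2\sqrt{20}\lambda\beta^2\le H$. Hence
$\E X_i=0$ and $\|X_i\|_2\le2^iH$.

If epoch $i$ is good, Lemma~\ref{lem:flush} gives $W_i-X_i\le H/i^2$,
apart from the loss on trades still pending at the end. Such trades occur
only in the epoch containing $t$, and by \eqref{eq:count} they cost at
most $\sum_j6Hw_j=12H$.

Epoch $i$ fails to be good with probability
$\pi_i\le(4i+1)2^ie^{-3i}$. Even then, the trades of a period cost at most
$H$, and by \eqref{eq:step} a flush raises $\Phi$ by at most
$3\gamma/\lambda=39H$. So $W_i\le40\cdot2^iH$ always. By the
Cauchy--Schwarz inequality, this case contributes at most
$41\cdot2^iH\sqrt{\pi_i}$ to $\E[W_i-X_i]$. Altogether,
\[
\sum_i\E W_i=\sum_i\E[W_i-X_i]
\le12H+H\sum_{i\ge1}\Bigl(\frac1{i^2}+41\sqrt{4i+1}\,(2/e)^{3i/2}\Bigr)
=O(H).
\]
With \eqref{eq:total}, this gives $B=O(H)=O(\Lambda)$, with a constant
that depends only on $C$.
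\end{proof}

\section{Discussion}

We found the optimal loss of a private, fee-free cost-function market
maker up to a constant factor, both with and without trade-independent
noise. For a market that stays open indefinitely, a fixed $\eps$ is
impossible under pure privacy and costs $\Theta(1/\delta)$ under
approximate privacy. The lower bound behind this uses only the trades
$-1$, $0$, and $1$. A minimum unit of purchase, one of the remedies
proposed by \citet{CPV16}, therefore does not avoid it as long as a round
may pass without a trade. The market of \citet{FW18} avoids it because a
fee is collected in every round.

The market makers of Section~\ref{sec:general} move prices more slowly
than the noiseless market, and they do not track the price $C'(q_t)$. They
still aggregate information. For a curved $C$, the conclusion of
Lemma~\ref{lem:target} holds at every $q^*$ with price in $(0,1)$. By
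\eqref{eq:target}, if traders keep pushing toward such a price using
$\s^*$, the posted price of any bounded-loss market maker converges to it
almost surely.

Some questions remain. For $\delta>0$, our lower bounds use privacy
against traders who react to prices, and we have not determined the
optimal loss when privacy is required only for fixed streams. We do not
know whether Theorem~\ref{thm:main}(c) extends to cost functions that are
not curved, such as those with a linear piece at an interior price. It
would also be interesting to find the optimal dependence on the number of
securities.

\appendix
\section*{APPENDIX}
\setcounter{section}{1}

\subsection{Proofs Deferred from Section~\ref{sec:tools}}

\begin{proof}[Proof of Lemma~\ref{lem:fixed}]
Partition the output sequences in $\R^{t+1}$ according to the pair
$(x,x')$ of input sequences that $\s$ and $\s'$ choose along them. There
are finitely many cells, and in each of them $x$ and $x'$ differ in at
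most one round. On a cell $A$, the output law under $\s$ agrees with the
output law under the fixed stream $x$, and likewise for $\s'$ and $x'$.
Hence
\[
\Pr_\s(E\cap A)=\Pr_x(E\cap A)\le e^{\eps(t)}\Pr_{x'}(E\cap A)
=e^{\eps(t)}\Pr_{\s'}(E\cap A).
\]
Summing over the cells proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:svt}]
Let $E$ and $E'$ be the sets of noise values that produce the specified
results for $n$ and $n'$. If the last test fails, then $E'\subseteq E$,
and adding $1$ to $\theta$ maps $E$ into $E'$. If it succeeds, adding $1$
to both $\theta$ and $\nu_r$ maps $E$ into $E'$, and adding $1$ to $\nu_r$
maps $E'$ into $E$. Each of these translations changes the joint density
by a factor of at most $e^{2/\beta}$.
\end{proof}

\subsection{Proofs Deferred from Section~\ref{sec:ind}}

\begin{proof}[Proof of Lemma~\ref{lem:target}]
Choose $a<b$ with $C'(a)<C'(b)$. At the midpoint of $[a,b]$, the function
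$C$ lies strictly below its chord. The same holds for $C(q)-cq^2$ if $c>0$
is small enough. The difference between this function and its chord is
then minimized at an interior point $q^*$. So $C(q)-cq^2$ lies above its
tangent at $q^*$ throughout $[a,b]$, which says that
$D_C(q,q^*)\ge c(q-q^*)^2$ there. Let $\rho=\min\{q^*-a,b-q^*,1/2\}$.
Since $D_C(q,q^*)$ does not decrease as $q$ moves away from $q^*$, we may
take $c_0=4c\rho^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
(a) Let $v=\E\min\{Z^2,1/4\}$. The hypothesis rules out $Z=0$ almost
surely, so $v>0$. Put $r=\sqrt{2v/(1-\delta)}$. We must show that
$r\ge e^{-\eps/3}/8$, and we may assume $r<1/8$. By Markov's inequality,
$\Pr(|Z|<r)\ge1-v/r^2=(1+\delta)/2$.

Let $M=\lfloor1/(4r)\rfloor\ge1/(8r)$. For $1\le j\le M$, the hypothesis
with $a=-2jr$ gives $\Pr(|Z-2jr|<r)\ge e^{-\eps}(1-\delta)/2$. These
events are disjoint, and on the $j$th we have
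$\min\{Z^2,1/4\}\ge(2j-1)^2r^2$. Thus
\[
v\ge e^{-\eps}\,\frac{1-\delta}2\,r^2\sum_{j=1}^M(2j-1)^2
\ge e^{-\eps}vM^3 ,
\]
and $1/(8r)\le M\le e^{\eps/3}$.

(b) Let $r=e^{-\eps/3}$, and let $f_\eps(y)$ be proportional to
$\exp(-\eps\lceil\max\{|y|-r,0\}/2\rceil)$. Moving $y$ by at most $2$
changes the ceiling by at most $1$. The normalizing constant is at least
$2r$, so the variance is at most
\[
\frac1{2r}\Bigl(\frac{2r^3}3+4\sum_{j\ge1}(2j+1)^2e^{-j\eps}\Bigr)
\le e^{-2\eps/3}\Bigl(\frac13+2\sum_{j\ge1}(2j+1)^2e^{-(j-1)\eps_0}\Bigr).
\qedhere
\]
\end{proof}

\subsection{Proofs Deferred from Section~\ref{sec:general}}

\begin{proof}[Proof of Lemma~\ref{lem:curved}]
If $\log C''$ is $\rho$-Lipschitz with $\rho>0$, take
$G(z)=\rho\,C(z/\rho)$. Then $\log G''$ is $1$-Lipschitz, and prices agree
exactly when $q=z/\rho$. For $|x|\le1$,
\[
D_C(q+x,q)\ge\tfrac12e^{-\rho}C''(q)x^2=\tfrac12\rho e^{-\rho}G''(z)x^2 .
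\]
For the LMSR, $(\log C'')'=(1-2C')/b$, so we may take $\rho=1/b$.

For the quadratic rule, take $G(z)=\log(1+e^z)$. If $C'(q)=G'(z)=p$, then
$G''(z)=p(1-p)$. For $|u|\le1$,
\[
|C'(q+u)-p|\ge\min\{|u|/b,\ p,\ 1-p\}\ge\min\{1,1/b\}\,p(1-p)\,|u| .
\]
Integrating gives the required bound with $\sigma=\frac12\min\{1,1/b\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flush}]
Write $w=w_J$, $\mu=\mu_J$, $a=a_J$, and $\kappa=\kappa(z)$, all taken
before the update. Let $Q$ be the sum of the squares of the flushed
trades. Since $14\gamma<\log2$, we have $\kappa/2\le F''\le2\kappa$ within
distance $14\gamma$ of $z$.

\emph{The size of the batch.} By \eqref{eq:count}, $|S|\le12Hw$. So
$|Y|\le13Hw$ and $\bar Y=Y$. For any $u>0$, trades with $|x|>u$ contribute
at most $Q/u$ to $|S|$. The others lie in classes with $w_j<2u$ and
contribute at most $6H\cdot4u$. Optimizing over $u$ gives $S^2\le96HQ$,
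and therefore
\begin{equation}\label{eq:batch}
4\lambda S^2\le30\gamma Q .
\end{equation}

\emph{The loss on the trades.} Let $x$ be a flushed trade of class $j$,
made at internal state $z^\circ$. We claim that
$|z-z^\circ|\le7\gamma w_j\le14\gamma|x|$. If the trade was made in the
current period, then $z^\circ=z$. Otherwise, class $j$ was not flushed in
any period from that of the trade through the previous one. In those
periods it was not stale and $a_j$ did not move, so their states all lie
within $3\gamma w_j$ of $a_j$. A flush at the end of the previous period
involved only classes greater than $j$, so by \eqref{eq:step} it moved the
state by at most $2\gamma w_{j+1}=\gamma w_j$. This proves the claim.

By Definition~\ref{def:curved} and $\sigma=120\gamma$, the loss on this
trade is
\begin{align*}
-F'(z^\circ)x-D_C(\phi(z^\circ)+x,\phi(z^\circ))
&\le-F'(z)x+28\gamma\kappa x^2-\tfrac12\sigma\kappa x^2\\
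&=-F'(z)x-32\gamma\kappa x^2 .
\end{align*}
The loss on all the flushed trades is thus at most
\begin{equation}\label{eq:trades}
-F'(z)S-32\gamma\kappa Q .
\end{equation}

\emph{The change in potential.} By \eqref{eq:step} and Taylor's theorem,
\[
F(z+\lambda Y-\mu d)-F(z)
\le F'(z)(\lambda Y-\mu d)+2\kappa(\lambda^2Y^2+\mu^2d^2).
\]
If $d>0$, staleness gives $a+d<z-2d$, so
$F'(a+d)\le F'(z-2d)\le F'(z)-\kappa d$. The case $d<0$ is symmetric. By
convexity, in every case
\[
F(a+d)-F(a)\le F'(a+d)\,d\le F'(z)d-\kappa d^2 .
\]
Add $\mu$ times this inequality to the previous one and divide by
$\lambda$. Since $\mu\le1/4$, the change in $\Phi$ is at most
\begin{equation}\label{eq:pot}
F'(z)Y+2\lambda\kappa Y^2-\frac{\kappa\mu d^2}{2\lambda}.
\end{equation}

\emph{Paying for the noise.} Add \eqref{eq:trades} and \eqref{eq:pot}, and
use $Y=S+w\zeta$, $Y^2\le2S^2+2w^2\zeta^2$, and \eqref{eq:batch}. The loss
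on the flushed trades plus the change in $\Phi$ is at most
\[
X+\kappa\Bigl(8\lambda w^2\beta^2-2\gamma Q-\frac{\mu d^2}{2\lambda}\Bigr),
\qquad\text{where}\quad
8\lambda w^2\beta^2=\frac{8\gamma Hw^2}{117\,i^2}\le\frac H{i^2}.
\]
This proves the bound for the last period of the epoch. In any other
period, class $J$ is full or stale. If it is full, it holds at least $H$
trades of size greater than $w/2$, so $2\gamma Q\ge\gamma Hw^2/2$. If it
is stale, then $|d|=\gamma w$, and $J+2\le3i$ gives
\[
\frac{\mu d^2}{2\lambda}=\frac{13\gamma Hw^2}{2(J+2)^2}
\ge\frac{13\gamma Hw^2}{18\,i^2}.
\]
In both cases the expression in parentheses is negative, and the total is
at most $X$.
\end{proof}

\end{document}
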